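# A short proof of the Freidlin–Spiliopoulos narrow-domain limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Freidlin and Spiliopoulos proved that the heat equation in a narrow domain, with a nonlinear boundary condition, converges to a reaction–diffusion equation in fewer variables. We derive their theorem from the maximum principle and two barriers. The only a priori estimate needed for the narrow-domain solutions is a bound on their size. The convergence is locally uniform down to $t=0$ for every bounded measurable nonnegative initial function.

## 1. The theorem

Let $D\subset\mathbb R^n\times\mathbb R^m$ be open, with sections $D_x=\{y:(x,y)\in D\}$, and put $D^\varepsilon=\{(x,\varepsilon y):(x,y)\in D\}$ for $0<\varepsilon\le1$. Let $V(x)$ be the volume of $D_x$ and $S(x)$ the area of $\partial D_x$. When $m=1$, area means counting measure. With $\gamma^\varepsilon$ the inward unit normal, consider

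$$
u^\varepsilon_t=\tfrac12\Delta u^\varepsilon\ \text{ in }D^\varepsilon,\qquad
\frac{\partial u^\varepsilon}{\partial\gamma^\varepsilon}=-\varepsilon\,c(x,y,u^\varepsilon)u^\varepsilon\ \text{ on }\partial D^\varepsilon,\qquad
u^\varepsilon|_{t=0}=f(x),\tag{1}
$$

and

$$
u_t=\tfrac12\Delta u+\tfrac12\nabla\log V\cdot\nabla u+\frac{S}{2V}\,c(x,0,u)u\ \text{ in }\mathbb R^n,\qquad u|_{t=0}=f.\tag{2}
$$

We make the following assumptions.

* **(H1)** $D$ is locally of class $C^{2,\alpha}$, and its normal is nowhere parallel to $\mathbb R^n\times\{0\}$. Each $D_x$ is bounded, connected and contains $0$.
* **(H2)** $f$ is bounded, measurable and nonnegative.
* **(H3)** $c(x,y,s)$ is bounded, continuous and uniformly Lipschitz in $s$. For some $N>0$, $c\le0$ whenever $s>N$.

A *solution* of (1) or (2) is a nonnegative weak solution that is bounded on bounded time intervals and attains $f$ in $L^2_{\rm loc}$. By Green's formula, classical solutions are weak solutions.

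**Theorem.** *Assume (H1)–(H3), and let $u^\varepsilon$ and $u$ be solutions of (1) and (2). Suppose that either*

* **(A)** *$\nabla\log V$ and $S/V$ are bounded, or*
* **(B)** *problems (1) and (2) have no other solutions.*

*Then for all $T,r>0$,*

$$
\lim_{\varepsilon\to0}\ \sup\big\{|u^\varepsilon(t,x,y)-u(t,x)|:\ 0<t\le T,\ |x|\le r,\ (x,y)\in D^\varepsilon\big\}=0 .
$$

This contains the main result of Freidlin and Spiliopoulos [FS, Theorem 3.4]. They assume in addition that $\partial D\in C^{3,\alpha}$, that the sections are homeomorphic to balls, that $f$ has at most finitely many simple discontinuities, and that $c$ stays below a negative constant for $s>N$.

They list no condition at infinity, but their proof uses (A). The constant in their Lemma 2.2 contains $\sup S/V$. Their Lemma 3.3 treats the slope of $\partial D$ as bounded, and this then bounds $\nabla\log V$. Sections 2–4 below give the complete proof under (A). Section 5 adds case (B), which covers the literal reading of their statement about "the solutions".

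### Previous proofs and related work

The proof in [FS] has three parts:

1. It represents $u^\varepsilon$ by reflected Brownian motion and averages integrals against the boundary local time. This uses Neumann problems on $D_x$ whose solutions must be smooth in $x$.
2. It bounds the first and second derivatives of $u^\varepsilon$ uniformly in $\varepsilon$, by layer potentials and Schauder's fixed point theorem. These bounds are only sketched, and they cannot hold up to $t=0$ when $f$ jumps.
3. It extracts a convergent subsequence and passes to the limit in a Feynman–Kac formula.

I know of no other proof of the full theorem. The recent paper of Kim [K] quotes the result from [FS] and also works probabilistically.

Several neighbouring problems have analytic treatments. The energy method for thin domains goes back to Hale and Raugel [HR]. Bobrowski and Kunze [BK] use semigroups to turn Robin conditions on a flat layer into a reaction term. The two approaches closest to ours both concern one thin direction, where the corrector is an explicit polynomial:

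* Miura [M] proves sup-norm error estimates for a linear heat equation in a moving thin shell, using the maximum principle and an asymptotic expansion. When the thickness varies, he needs extra derivatives of the limit solution.
* Birindelli, Briani and Ishii [BBI] treat fully nonlinear elliptic equations. They use relaxed limits, perturbed test functions and a viscosity comparison theorem for the limit equation.

### What is new

The contribution is the proof, which compares $u^\varepsilon$ directly with $u$. It rests on two observations.

* The corrector only has to satisfy strict *inequalities*. These survive small changes of the section, and they survive convex combinations with weights depending on $(t,x)$. Finitely many Neumann problems on fixed domains therefore suffice (Lemma 2). We never differentiate a Neumann problem in $x$, and we need no second derivatives of $u$.
* One explicit error-function barrier controls small times, however rough $f$ is (Lemma 3).

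The local times, the derivative bounds for $u^\varepsilon$ and the compactness argument for $u^\varepsilon$ all disappear, and no viscosity theory replaces them. The weaker hypotheses cost nothing extra.

Adding a small corrector to a strict supersolution is the idea of Evans's perturbed test function method [E]. The Neumann problem on the sections is the one in [FS]. The room left by a strict inequality is also used in [BBI], to smooth the coefficient of their corrector.

### Standard facts used

Besides the basic calculus of weak solutions, Sections 2–4 use three textbook facts. None of them involves $\varepsilon$.

**(F1) The Neumann problem** ([GT, §6.7 and Lemma 6.37]; see also [N, Theorem 3.1]). Let $\Omega\subset\mathbb R^m$ be a bounded connected $C^{2,\alpha}$ domain, let $\beta_0$ be smooth, and put $a_0=|\Omega|^{-1}\int_{\partial\Omega}\beta_0$. Then some $\chi_0\in C_c^2(\mathbb R^m)$ satisfies $\Delta\chi_0=a_0$ in $\overline\Omega$ and has outward normal derivative $\beta_0$ on $\partial\Omega$. For $m=1$ it is a quadratic polynomial on $\Omega$.

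**(F2) The interior gradient estimate** ([LSU, Chapter III, §11], with scaling). Let $v$ be a bounded weak solution of $2v_t=\Delta v+b\cdot\nabla v+G$ in $(t_0-\ell^2,t_0]\times\{|x-x_0|<\ell\}$, where $\ell\le1$ and $b,G$ are bounded. Then $v$ and $\nabla v$ satisfy interior Hölder bounds depending only on $n$, $\ell$ and the bounds for $v,b,G$. Moreover
$$|\nabla v(t_0,x_0)|\le C\big(\ell^{-1}\sup|v|+\ell\sup|G|\big),\qquad C=C(n,\sup|b|).$$

**(F3) The trace inequality.** For $\eta>0$ and $h\in H^1(D)$ supported in $\{|x|\le R\}$,
$$\int_{\partial D}h^2\le\eta\int_D|\nabla h|^2+C_{\eta,R}\int_Dh^2 .$$

## 2. Rescaling and the maximum principle

Let $\nu=(\nu_x,\nu_y)$ be the outward normal of $D$, normalised by $|\nu_y|=1$. By (H1), $D_x$ is a $C^{2,\alpha}$ domain with outward unit normal $\nu_y$. The part of $\overline D$ over a compact set of $x$ is compact. Indeed, a sphere enclosing $\overline{D_{x_0}}$ misses $D_x$ for $x$ near $x_0$, and so encloses $D_x$, which is connected and contains $0$.

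Surface measure on $\partial D$ is $|\nu|\,dS\,dx$, where $dS$ is area on $\partial D_x$. The divergence theorem, applied to test functions of $x$ alone, therefore gives

$$
\nabla V(x)=-\int_{\partial D_x}\nu_x\,dS.\tag{3}
$$

The functions $b=\nabla\log V$ and $q=S/V$ are continuous. Put

$$
g(x,y,s)=c(x,y,s)s,\qquad g_\varepsilon(x,y,s)=\sqrt{1+\varepsilon^2|\nu_x|^2}\;g(x,\varepsilon y,s),
$$

$$
\mathcal P=2\partial_t-\Delta_x-\varepsilon^{-2}\Delta_y,\qquad
\mathcal B=\nu_x\cdot\nabla_x+\varepsilon^{-2}\nu_y\cdot\nabla_y .
$$

The outward normal of $D^\varepsilon$ at $(x,\varepsilon y)$ points along $(\varepsilon\nu_x,\nu_y)$. In terms of $U^\varepsilon(t,x,y)=u^\varepsilon(t,x,\varepsilon y)$, the equations in (1) and (2) thus become

$$
\mathcal PU^\varepsilon=0\ \text{ in }D,\qquad \mathcal BU^\varepsilon=g_\varepsilon(x,y,U^\varepsilon)\ \text{ on }\partial D,\tag{4}
$$

$$
2u_t=\Delta u+b\cdot\nabla u+q\,g(x,0,u).\tag{5}
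$$

We read a pair of equations $\mathcal Pw=F$, $\mathcal Bw=G$ in the usual weak sense. That is, for $t>0$ and up to $\partial D$, the functions $w,F,G$ are locally bounded, $\nabla w$ is locally square integrable, and

$$
2\frac{d}{dt}\int_Dw\varphi+\int_D\big(\nabla_xw\cdot\nabla_x\varphi+\varepsilon^{-2}\nabla_yw\cdot\nabla_y\varphi\big)=\int_DF\varphi+\int_{\partial D}G\varphi\,dS\,dx
$$

for all $\varphi\in H^1(D)$ with bounded support. Working *over* an open set $O\subset\mathbb R^n$ means restricting to $x\in O$, with test functions supported over compact subsets of $O$.

Suppose that $v(t,x)$, $\nabla v$ and the distribution $2v_t-\Delta v$ are continuous. Then $\mathcal Pv=2v_t-\Delta v$ and $\mathcal Bv=\nu_x\cdot\nabla v$ in this sense, as one sees by mollifying $v$ and using Green's formula.

The next lemma is the standard weak maximum principle. In it, $\varepsilon$ is fixed.

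**Lemma 1.** *Let $w$ be defined over $O$ for $t_0<t\le T$, with $w^+\to0$ in $L^2_{\rm loc}$ as $t\downarrow t_0$. Suppose that, for some constant $C\ge0$, we have $\mathcal Pw\le0$ and $\mathcal Bw\le Cw$ wherever $w>0$. Then $w\le0$ in each of the following cases:*

1. *$w\le0$ for $x$ outside a compact subset of $O$;*
2. *$O=\mathbb R^n$, $C=0$, and $w$ and $b$ are bounded.*

*Proof.* Let $\zeta(x)$ be Lipschitz with compact support in $O$. Testing with $\zeta^2w^+$ and using $\varepsilon\le1$ gives

$$
\frac d{dt}\int_D(\zeta w^+)^2+\int_D|\nabla(\zeta w^+)|^2\le\int_D|\nabla\zeta|^2(w^+)^2+C\int_{\partial D}(\zeta w^+)^2\,dS\,dx.\tag{6}
$$

In case 1, take $\zeta=1$ near the support of $w^+$. Absorb the last term by (F3) and apply Gronwall's inequality.

In case 2, choose $k>\sup|b|$. Then $V\le V(0)e^{k|x|}$, so $E(t)=\int_De^{-2k|x|}(w^+)^2$ is bounded. Take $\zeta=(e^{-k|x|}-\eta)^+$, integrate (6) in time, and let $\eta\downarrow0$. This gives $E(t)\le k^2\int_{t_0}^tE$, so $E=0$. ∎

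## 3. Two barriers

**Lemma 2 (corrector).** *Let $Q$ be a compact set of points $(t,x)$. Let $a(t,x)$ and $\beta(t,x,y)$ be continuous for $(t,x)\in Q$ and $y\in\partial D_x$, and suppose that*
$$\frac1{V(x)}\int_{\partial D_x}\beta\,dS<a\quad\text{on }Q.$$
*Then there is $\chi\in C_c^2(\mathbb R\times\mathbb R^n\times\mathbb R^m)$ such that, for all $(t,x)\in Q$,*

$$
\Delta_y\chi<a\ \text{ on }\overline{D_x},\qquad \nu_y\cdot\nabla_y\chi>\beta\ \text{ on }\partial D_x.\tag{7}
$$

*Proof.* Fix $(t_0,x_0)\in Q$. Choose a smooth $\beta_0(y)$ that exceeds $\beta(t_0,x_0,\cdot)$ on $\partial D_{x_0}$ and still satisfies $V(x_0)^{-1}\int_{\partial D_{x_0}}\beta_0\,dS<a(t_0,x_0)$. The function $\chi_0(y)$ given by (F1) satisfies (7) at $(t_0,x_0)$.

The points $(t,x,y)$ over $Q$ at which $\chi_0$ violates (7) form a compact set, and its projection to $Q$ misses $(t_0,x_0)$. So the same $\chi_0$ satisfies (7) for all $(t,x)\in Q$ near $(t_0,x_0)$.

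Cover $Q$ by finitely many such neighbourhoods, with functions $\chi_i(y)$, and take a subordinate smooth partition of unity $\eta_i(t,x)$. Set $\chi=\sum_i\eta_i\chi_i$. Since (7) involves only $y$-derivatives, it passes to this convex combination. ∎

**Lemma 3 (initial layer).** *Given $R$, there are $C^2$ functions $Z^\varepsilon$ on $(0,\infty)\times\overline D$ and a constant $C$ independent of $\varepsilon$ such that $0\le Z^\varepsilon\le C(\varepsilon+\sqrt t)$ and*
$$\mathcal PZ^\varepsilon\ge t^{-1/2},\qquad \mathcal BZ^\varepsilon\ge t^{-1/2}\qquad\text{for }|x|\le R.$$

*Proof.* Take a defining function $\rho\in C^2(\overline D)$, so that $\rho\ge0$ in $D$, while $\rho=0$ and $\nabla\rho\ne0$ on $\partial D$. On $\partial D$ we have $\nabla\rho=-|\nabla_y\rho|\,\nu$. Scale $\rho$ so that $|\nabla\rho|\le1$ for $|x|\le R$. Put

$$
\xi=\frac{\varepsilon\rho}{\sqrt t},\qquad z=\varepsilon\int_\xi^\infty e^{-s^2/2}\,ds+K\sqrt t .
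$$

Direct differentiation gives

$$
\mathcal Pz=e^{-\xi^2/2}\left[\frac{\varepsilon\xi}{t}\big(1-\varepsilon^2|\nabla_x\rho|^2-|\nabla_y\rho|^2\big)+\frac{\varepsilon^2\Delta_x\rho+\Delta_y\rho}{\sqrt t}\right]+\frac K{\sqrt t},
$$

$$
\mathcal Bz=\frac{|\nabla_y\rho|\,(1+\varepsilon^2|\nu_x|^2)}{\sqrt t}.
$$

Restrict to $|x|\le R$. The first term in the bracket is nonnegative, so $\mathcal Pz\ge t^{-1/2}$ if $K=1+\max(|\Delta_x\rho|+|\Delta_y\rho|)$. On this part of $\partial D$, $|\nabla_y\rho|$ has a minimum $\kappa\in(0,1]$. Take $Z^\varepsilon=z/\kappa$. ∎

## 4. Proof of the theorem

We first prove a local, one-sided estimate. In it, $g$ may be any bounded continuous function that is $L$-Lipschitz in $s$.

**Proposition 4.** *Let $O\supset\{|x|\le R\}$ be open. Let $U^\varepsilon$ and $v$ be bounded weak solutions of (4) and (5) over $O$, for $0<t\le T$. Let $\psi(t,x)\ge\delta>0$ be smooth, with*

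$$
2\psi_t-\Delta\psi>b\cdot\nabla\psi+Lq\psi\qquad\text{for }0\le t\le T,\ |x|\le R.\tag{8}
$$

*Suppose that, for each $\varepsilon$, $(U^\varepsilon-v)^+\to0$ in $L^2_{\rm loc}$ as $t\downarrow0$, and $U^\varepsilon-v\le\psi/2$ for $|x|\ge R$. Then $U^\varepsilon-v\le2\psi$ for all small $\varepsilon$.*

*Proof.* **Step 1: small times.** By (F2), with $\ell$ a small multiple of $\sqrt t$, the functions $v$ and $\nabla v$ are continuous for $t>0$, and $|\nabla v|\le Ct^{-1/2}$ for $|x|\le R$. In this region, therefore,
$$\mathcal Pv=b\cdot\nabla v+q\,g(x,0,v)\qquad\text{and}\qquad\mathcal Bv=\nu_x\cdot\nabla v$$
are $O(t^{-1/2})$. Also $\mathcal PU^\varepsilon=0$, and $\mathcal BU^\varepsilon$, $\mathcal P\psi$, $\mathcal B\psi$ are bounded there uniformly in $\varepsilon$.

By Lemma 3, for a large constant $A$ independent of $\varepsilon$, the function
$$w=U^\varepsilon-v-\tfrac12\psi-AZ^\varepsilon$$
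satisfies $\mathcal Pw\le0$ and $\mathcal Bw\le0$ for $|x|\le R$. It is nonpositive for $|x|\ge R$, and $w^+\to0$ as $t\downarrow0$. Lemma 1 gives $U^\varepsilon-v\le\frac12\psi+C'(\varepsilon+\sqrt t)$, with $C'$ independent of $\varepsilon$.

Fix $\tau\in(0,T)$ with $C'\sqrt\tau<\delta/4$. Then for small $\varepsilon$,

$$
U^\varepsilon-v\le\tfrac34\psi\qquad\text{whenever }t\le\tau\text{ or }|x|\ge R.\tag{9}
$$

**Step 2: later times.** On $Q=[\tau,T]\times\{|x|\le R\}$ put

$$
\phi=v+\psi,\qquad a=2\phi_t-\Delta\phi,\qquad \beta=g(x,0,\phi)-\nu_x\cdot\nabla\phi .
$$

These functions are continuous; for $a$ this follows from (5). Using (5) and (8), then the Lipschitz bound, and then (3), we get

$$
a>b\cdot\nabla\phi+q\,\big(g(x,0,v)+L\psi\big)\ \ge\ b\cdot\nabla\phi+q\,g(x,0,\phi)\ =\ \frac1V\int_{\partial D_x}\beta\,dS .
$$

Take $\chi$ from Lemma 2. It does not depend on $\varepsilon$. Set $\Phi=v+\psi+\varepsilon^2\chi$. As $\varepsilon\to0$, uniformly over $Q$,

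$$
\mathcal P\Phi\to a-\Delta_y\chi,\qquad
\mathcal B\Phi-g_\varepsilon(x,y,\Phi)\to\nu_y\cdot\nabla_y\chi-\beta .
$$

By (7), both limits are positive continuous functions on compact sets. So for small $\varepsilon$, the function $w=U^\varepsilon-\Phi$ satisfies, over $Q$,

$$
\mathcal Pw\le0,\qquad \mathcal Bw\le g_\varepsilon(x,y,U^\varepsilon)-g_\varepsilon(x,y,\Phi)\le C|w| .
$$

Once $\varepsilon^2\sup|\chi|\le\delta/4$, (9) shows that $w\le0$ at $t=\tau$ and for $|x|\ge R$. Lemma 1 gives $w\le0$ for $\tau\le t\le T$, so $U^\varepsilon-v\le\psi+\delta/4$ there. Together with (9), this proves the proposition. ∎

**Proof of the theorem under (A).** Fix $T$, and choose

$$
M>\max\Big\{N,\ \sup f,\ \sup_{t\le T}u\Big\}.\tag{10}
$$

By (H3), case 2 of Lemma 1 applies to $U^\varepsilon-M$. Thus $U^\varepsilon$ and $u$ take values in $[0,M]$ for $t\le T$. We may therefore replace $g(x,y,s)$ by $g(x,y,\min\{s^+,M\})$, which is bounded and is Lipschitz in $s$ with some constant $L$.

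Fix $\lambda$ with $2\lambda>2n+\sup|b|+L\sup q$. For $\delta>0$ let

$$
\psi=\delta e^{\lambda t}(1+|x|^2),\qquad R=\sqrt{2M/\delta}.
$$

Since $\Delta\psi\le2n\psi$ and $|\nabla\psi|\le\psi$, inequality (8) holds. For $|x|\ge R$ we have $|U^\varepsilon-u|\le M\le\psi/2$.

Apply Proposition 4 to $(U^\varepsilon,u)$. Apply it also to $(-U^\varepsilon,-u)$, with the nonlinearity $-g(x,y,-s)$. For all small $\varepsilon$ we obtain

$$
|U^\varepsilon-u|\le2\delta e^{\lambda T}(1+|x|^2)\qquad\text{on }(0,T]\times D .
$$

Since $\delta$ is arbitrary and $\lambda$ does not depend on it, the theorem follows. ∎

## 5. Supplement: no condition at infinity

Case (B) follows from the same proposition by exhaustion. Fix $T$, choose $M$ as in (10), and truncate $g$ as above. Then $g=0$ for $s\le0$ and $g\le0$ for $s\ge M$.

We use the standard solvability of (4) and (5) over a ball $\{|x|<j\}$, with bounded initial data and constant Dirichlet data on $|x|=j$. This follows from Galerkin's method, since $g$ is Lipschitz. The computation (6) with $\zeta=1$, and its analogue for (5), give the comparison principle for these problems. In particular, data in $[0,M]$ give solutions with values in $[0,M]$.

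**The bound $U^\varepsilon\le M$.** Solve (4) over $\{|x|<j\}$ with initial value $f$ and Dirichlet value $0$. These solutions lie in $[0,M]$ and increase with $j$. By (6), their gradients are bounded in $L^2$ over each fixed ball and bounded time interval. Their limit is therefore a solution of (4) with initial value $f$. By (B) it equals $U^\varepsilon$.

**Comparison in a ball.** Let $v_j$ solve (5) in $O=\{|x|<j\}$ with Dirichlet value $M$. Take its initial value to be $f$ for $|x|<j-1$ and $M$ elsewhere. The data equal $M$ near $[0,T]\times\partial O$, so $v_j$ is continuous there [LSU, Chapter III, §10]. Given $\delta>0$, we can thus choose $R<j$ with $v_j\ge M-\delta/2$ for $R\le|x|<j$ and $t\le T$.

Proposition 4 now applies with $\psi=\delta e^{\lambda t}$, where $2\lambda>L\max_{\overline O}q$. Since $\delta$ is arbitrary,

$$
\limsup_{\varepsilon\to0}\ \sup_{0<t\le T,\ |x|<j,\ y\in D_x}\,(U^\varepsilon-v_j)\le0.\tag{11}
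$$

**The limit $j\to\infty$.** On $\{|x|<j-1\}$, the function $w_j=v_j-u$ has zero initial value. Extended by zero to $t<0$, it solves $2\partial_tw_j=\Delta w_j+b\cdot\nabla w_j+G_j$ there, with $w_j$ and $G_j$ locally bounded uniformly in $j$.

By (F2), every subsequence of $(w_j)$ has a further subsequence that converges, together with its gradients, locally uniformly on $\mathbb R\times\mathbb R^n$. If $w$ is the limit, then $u+w$ is a solution of (2), so $w=0$ by (B). Hence $v_j-u\to0$ uniformly on $(0,T]\times\{|x|\le r\}$.

With (11), this gives $\limsup_{\varepsilon\to0}\sup(U^\varepsilon-u)\le0$ over that set. The opposite inequality follows in the same way, with $0$ in place of $M$ in the data of $v_j$, and with Proposition 4 applied to $(-U^\varepsilon,-v_j)$. ∎

## References

* **[BBI]** I. Birindelli, A. Briani, H. Ishii, *Test function approach to fully nonlinear equations in thin domains*, arXiv:2404.19577. For oblique conditions see also arXiv:2410.23925 and arXiv:2604.05578.
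* **[BK]** A. Bobrowski, M. Kunze, *Irregular convergence of mild solutions of semilinear equations*, arXiv:1807.04815.
* **[E]** L. C. Evans, *The perturbed test function method for viscosity solutions of nonlinear PDE*, Proc. Roy. Soc. Edinburgh Sect. A 111 (1989), 359–375.
* **[FS]** M. Freidlin, K. Spiliopoulos, *Reaction diffusion equations with nonlinear boundary conditions in narrow domains*, Asymptotic Analysis 59 (2008), 227–249; arXiv:1005.2505.
* **[GT]** D. Gilbarg, N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.
* **[HR]** J. K. Hale, G. Raugel, *Reaction-diffusion equation on thin domains*, J. Math. Pures Appl. 71 (1992), 33–95.
* **[K]** H. Kim, *KPP type reaction–diffusion equations in narrow tubes with degenerating boundary and generalized second order operators*, arXiv:2610.20081.
* **[LSU]** O. A. Ladyženskaja, V. A. Solonnikov, N. N. Ural'ceva, *Linear and Quasi-linear Equations of Parabolic Type*, Amer. Math. Soc., 1968.
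* **[M]** T.-H. Miura, *Error estimate for classical solutions to the heat equation in a moving thin domain and its limit equation*, arXiv:2208.01306.
* **[N]** G. Nardi, *Schauder estimate for solutions of Poisson's equation with Neumann boundary condition*, arXiv:1302.4103.
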